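\documentclass[12pt,a4paper]{article}

\usepackage{mathptmx}
\usepackage{amsfonts,amsthm,amsmath,cite}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mR}{{\mathbb R}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corol}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{\bf Remark}

\numberwithin{prop}{section}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Spectral types of self-adjoint extensions with~special
$\cQ$-functions: a~short~proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
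We give a short proof of the theorem of Br\"uning, Geyler and Pankrashkin
which determines all spectral types of a self-adjoint extension $H$ whose Weyl
function has the form $(A-m(z))/n(z)$. On a spectral subspace of $H$ the
boundary map intertwines $m(H)$ with $A$, and its polar decomposition is a
unitary equivalence. Neither the Krein resolvent formula nor limit values of
resolvents are used.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Many solvable models of quantum mechanics are assembled from identical pieces,
as happens for equilateral quantum graphs and for arrays of quantum dots. The
Hamiltonian $H$ of such a model is a self-adjoint extension of a symmetric
operator, and one expects its spectrum to be governed by a discrete operator
$A$ which records how the pieces are coupled. For Laplacians on graphs,
results of this kind go back to von Below \cite{vB} and Cattaneo \cite{Cat}.

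A general explanation was found by Br\"uning, Geyler and Pankrashkin
\cite{BGP}. Suppose that the Krein $\cQ$-function $Q$ and the boundary
operator $\Lambda$ defining $H$ satisfy
\[
Q(z)-\Lambda=\frac{A-m(z)}{n(z)}
\]
with scalar functions $m$ and $n$. Their central result,
\cite[Theorem~3.16]{BGP}, says that in a gap of the reference operator $H^0$
each part of the spectrum of $H$ (discrete, essential, point, absolutely
continuous, singular continuous, and so on) is the preimage under $m$ of the
same part of the spectrum of $A$. The proof starts from the Krein resolvent
formula, estimates the spectral measures by the limit values of resolvents,
and then goes through the spectral types one by one.

Two further proofs are known to us, and both give a unitary equivalence.
Pankrashkin \cite{P1} extended to general $n$ the method which Albeverio,
Brasche, Malamud and Neidhardt \cite{ABMN} had used for constant $n$: the
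operator-valued measure of $-(Q-\Lambda)^{-1}$ is computed by Stieltjes
inversion, and the generalized Naimark dilation theorem is applied to the
simple part of the symmetric operator. In \cite{P2} he computed the spectral
projections of $H$ from the Stone formula and obtained the unitary map as an
operator-valued Riemann--Stieltjes integral; see \cite{LP} for applications.
In all these works the main effort goes into controlling
$(Q(x+iy)-\Lambda)^{-1}$ as $y\to0$.

The aim of this paper is to prove the theorem of \cite{BGP}, in its full
generality, without ever inverting $Q(z)-\Lambda$. We restrict the boundary
map $\Gamma_1$ to a spectral subspace of $H$. The Green formula and one Cauchy
integral show that $A\Gamma_1=\Gamma_1m(H)$ there. The restriction is
injective, and the same Green formula identifies the closure of its range. The
polar decomposition then gives a unitary equivalence, which settles all
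spectral types at once.

In Section~\ref{sec1} we fix the terminology and derive the Green formula in
the form we need. Section~\ref{sec2} contains the proof of the theorem
(theorem~\ref{thm-main}). Section~\ref{sec3}, on which the proof does not
depend, recovers the unitary equivalence of \cite{P1} in a whole gap and the
description of the discrete and essential spectra given in \cite{BGP} for
general $\cQ$-functions. We do not discuss points of the spectrum of $H^0$,
which are the subject of \cite[Section~4]{BGP}.

\section{Boundary triples and spectral types}\label{sec1}

\subsection{Krein maps and the Green formula}

Let $S$ be a densely defined symmetric operator in a Hilbert space $\cH$, and
put $\cN_z:=\ker(S^*-z)$. Scalar products are linear in the second argument. A
\emph{boundary triple} for $S^*$ consists of a Hilbert space $\cG$ and linear
maps $\Gamma_1,\Gamma_2:\dom S^*\to\cG$ such that $(\Gamma_1,\Gamma_2)$ maps
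$\dom S^*$ onto $\cG\oplus\cG$ and
\begin{equation}\label{eq-green}
\langle g|S^*f\rangle-\langle S^*g|f\rangle
=\langle\Gamma_1g|\Gamma_2f\rangle-\langle\Gamma_2g|\Gamma_1f\rangle,
\qquad f,g\in\dom S^*.
\end{equation}
From the general theory \cite{GG,DM} we take only the facts which define the
objects in the theorem:
\begin{itemize}
\item $\Gamma_1$ and $\Gamma_2$ are bounded in the graph norm of $S^*$;
\item the restriction $H^0$ of $S^*$ to $\ker\Gamma_1$ is self-adjoint, and
for a self-adjoint operator $\Lambda$ in $\cG$ so is the restriction
$H_\Lambda$ of $S^*$ to the vectors $f$ with $\Gamma_1f\in\dom\Lambda$ and
$\Gamma_2f=\Lambda\Gamma_1f$;
\item for $z\in\res H^0$ the map $\Gamma_1:\cN_z\to\cG$ is a topological
isomorphism.
\end{itemize}
The inverse $\gamma(z):\cG\to\cN_z\subset\cH$ of the last map is the
\emph{Krein $\Gamma$-field}, and $Q(z):=\Gamma_2\gamma(z)$ is the \emph{Krein
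$\cQ$-function}, or Weyl function. The next lemma is standard; we include its
proof.

\begin{lem}\label{lem-green}
The maps $\gamma(z)$, $\gamma^*(\bar z)$ and $Q(z)$ are holomorphic in
$z\in\res H^0$, and
\begin{equation}\label{eq-g1}
\gamma^*(\bar z)(S^*-z)f=\Gamma_2f-Q(z)\Gamma_1f,\qquad f\in\dom S^*.
\end{equation}
For real $x\in\res H^0$ the operator $\gamma^*(x)$ maps $\cH$ onto $\cG$, and
$Q'(x)\ge c_x$ with some $c_x>0$.
\end{lem}

\begin{proof}
We have $\gamma(z)=\gamma(\zeta)+(z-\zeta)(H^0-z)^{-1}\gamma(\zeta)$, because
the right-hand side takes values in $\cN_z$ and is a right inverse of
$\Gamma_1$. Hence $\gamma(z)$ and $\gamma^*(\bar z)$ are holomorphic. Taking
$g=\gamma(\bar z)\xi$, $\xi\in\cG$, in \eqref{eq-green} gives \eqref{eq-g1}
with $Q^*(\bar z)$ in place of $Q(z)$, and the choice $f\in\cN_z$ then shows
that $Q^*(\bar z)=Q(z)$. For $f\in\cN_\zeta$, Eq.~\eqref{eq-g1} yields
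$Q(\zeta)-Q(z)=(\zeta-z)\gamma^*(\bar z)\gamma(\zeta)$, so $Q$ is holomorphic
and $Q'(x)=\gamma^*(x)\gamma(x)$. The last two assertions follow since
$\gamma(x)$ is bounded below.
\end{proof}

\subsection{Spectral types}\label{ss-types}

Let $B$ be a self-adjoint operator. For a Borel set $\Omega\subset\mR$ we
denote by $P_\Omega(B)$ its spectral projector and by $B_\Omega$ the part of
$B$ in $\ran P_\Omega(B)$. The spectral measure of a vector $f$ is
$\Omega\mapsto\|P_\Omega(B)f\|^2$. The eight parts of the spectrum considered
in \cite{BGP} can be described locally, as follows.
\begin{itemize}
\item $x\in\spec_{\rm pp}B$ iff $P_{\{x\}}(B)\ne0$.
\item $x\in\spec_{\rm ess}B$ iff $P_\Omega(B)$ has infinite rank for all small
open neighborhoods $\Omega$ of $x$; and
$\spec_{\rm dis}B=\spec_{\rm pp}B\setminus\spec_{\rm ess}B$.
\item For $\bullet={\rm p},{\rm ac},{\rm s},{\rm sc},{\rm c}$ one has
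$x\in\spec_\bullet B$ iff, for all small open neighborhoods $\Omega$ of $x$,
the space $\ran P_\Omega(B)$ contains a non-zero vector whose spectral measure
is, respectively, atomic, absolutely continuous, singular, singular
continuous, or continuous.
\end{itemize}

\section{Extensions with special $\cQ$-functions}\label{sec2}

\subsection{Assumptions and notation}\label{ss-setting}

Throughout this section
\begin{itemize}
\item $\Lambda$ and $A$ are self-adjoint operators in $\cG$, possibly
unbounded, and $H:=H_\Lambda$;
\item $J=(a,b)\subset\res H^0\cap\mR$ is an open interval;
\item $m$ and $n$ are scalar functions, analytic in $(\mC\setminus\mR)\cup J$
and real on $J$, with $n\ne0$ on $J$;
\item there holds
\begin{equation}\label{eq-special}
Q(z)-\Lambda=\frac{A-m(z)}{n(z)};
\end{equation}
in particular, $\dom A=\dom\Lambda$.
\end{itemize}
These are the assumptions of \cite[Theorem~3.16]{BGP}. We use them only in a
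complex neighborhood $D\subset\res H^0$ of $J$ in which $n$ has no zeros. For
$f\in\dom H$ we have $\Gamma_2f=\Lambda\Gamma_1f$, so \eqref{eq-g1} becomes
\begin{equation}\label{eq-key}
\big(A-m(z)\big)\Gamma_1f=n(z)\,\gamma^*(\bar z)(z-H)f,
\qquad f\in\dom H,\quad z\in D.
\end{equation}

\subsection{The boundary map on a spectral subspace}

Let $I$ be a bounded open interval with $\overline I\subset J$. The space
$\cH_I:=\ran P_I(H)$ lies in $\dom H$, and we put
\[
T:=\Gamma_1|_{\cH_I}:\cH_I\to\dom A\subset\cG.
\]
On $\cH_I$ the graph norm is equivalent to the norm of $\cH$, hence $T$ is
bounded. So is $AT$, by the closed graph theorem.

\begin{lem}\label{lem-T}
The operator $T$ is injective, and $AT=T\,m(H_I)$.
\end{lem}

\begin{proof}
Write $I=(c-r,c+r)$, so that $d:=\dist(c,\spec H^0)>r$. If $Tf=0$, then
$f\in\dom H^0$ and
\[
d\|f\|\le\|(H^0-c)f\|=\|(H-c)f\|\le r\|f\|,
\]
which forces $f=0$.

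For $u\in\cH_I$ and $z\in D\setminus\overline I$, Eq.~\eqref{eq-key} with
$f=(z-H_I)^{-1}u$ reads
\begin{equation}\label{eq-key2}
\big(A-m(z)\big)T(z-H_I)^{-1}u=n(z)\,\gamma^*(\bar z)u.
\end{equation}
Integrate this over the boundary of a thin closed rectangle which lies in $D$
and contains $\overline I$ in its interior. The right-hand side is holomorphic
in $D$ and gives zero. By the Cauchy formula, the left-hand side gives
$2\pi i\,\big(ATu-T\,m(H_I)u\big)$.
\end{proof}

\begin{prop}\label{prop-local}
The operator $m(H_I)$ is unitarily equivalent to $A_{m(I)}$.
\end{prop}

\begin{proof}
Put $B:=m(H_I)$, $\cG_1:=\overline{\ran T}$ and $\cG_2:=\cG_1^\perp$.

(1) By lemma~\ref{lem-T}, $(A-\lambda)^{-1}T=T(B-\lambda)^{-1}$ for all
non-real $\lambda$. Taking adjoints we also get
$T^*(A-\lambda)^{-1}=(B-\lambda)^{-1}T^*$. Therefore $T^*T$, and with it
$|T|$, commutes with $(B-\lambda)^{-1}$. As $T$ is injective, $|T|$ has dense
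range and $T=U|T|$ with a unitary $U:\cH_I\to\cG_1$. Cancelling $|T|$ in the
first equality we obtain
\[
(A-\lambda)^{-1}U=U(B-\lambda)^{-1},\qquad\lambda\in\mC\setminus\mR.
\]
Thus $A=A_1\oplus A_2$ with respect to $\cG=\cG_1\oplus\cG_2$, and
$A_1=UBU^{-1}$.

(2) We show that $m(x)\in\res A_2$ for every $x\in I$. By step (1), the
left-hand side of \eqref{eq-key2} belongs to $\cG_1$. Dividing by $n(z)$ and
letting $z\to x$ we see that $\gamma^*(x)\cH_I\subset\cG_1$. Since $I$ is
open, $x-H$ is boundedly invertible on $\cH_I^\perp$, hence
$\cH=\cH_I+\ran(x-H)$. Apply to this equality the surjective map $\gamma^*(x)$
and use \eqref{eq-key}:
\[
\cG=\gamma^*(x)\cH_I+\gamma^*(x)\ran(x-H)
\subset\cG_1+\ran\big(A-m(x)\big).
\]
Projecting onto $\cG_2$ we find that the self-adjoint operator $A_2-m(x)$ is
surjective. It is therefore boundedly invertible.

By (1), $P_{m(I)}(A_1)$ is the identity of $\cG_1$, and by (2),
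$P_{m(I)}(A_2)=0$. This means that $A_1=A_{m(I)}$.
\end{proof}

\subsection{Correspondence of spectral types}

It remains to check that $m$ is a regular change of variable wherever this
matters; cf.~\cite[Lemma~3.13]{BGP}.

\begin{lem}\label{lem-m}
If $x\in J$ and $m(x)\in\spec A$, then $m'(x)\ne0$.
\end{lem}

\begin{proof}
Differentiating $n(Q-\Lambda)=A-m$ we get
$nQ'+n'(Q-\Lambda)=-m'$ on $\dom A$. Take unit vectors $\xi_k\in\dom A$ with
$\big(A-m(x)\big)\xi_k\to0$. Then $\big(Q(x)-\Lambda\big)\xi_k\to0$ as well,
so $-m'(x)/n(x)=\lim\langle\xi_k|Q'(x)\xi_k\rangle\ge c_x>0$.
\end{proof}

We can now prove the theorem of Br\"uning, Geyler and Pankrashkin.

\begin{thm}\label{thm-main}
Under the assumptions of subsection~\ref{ss-setting}, for every $x_0\in J$ and
every
$\bullet\in\{{\rm dis},{\rm ess},{\rm pp},{\rm p},{\rm ac},{\rm s},{\rm sc},{\rm c}\}$
one has
\[
x_0\in\spec_\bullet H_\Lambda\quad\Longleftrightarrow\quad
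m(x_0)\in\spec_\bullet A.
\]
\end{thm}

\begin{proof}
We apply proposition~\ref{prop-local} to a small interval $I\ni x_0$. If
$m(x_0)\notin\spec A$, then $m(x_0)\notin\spec m(H_I)$, so $x_0\notin\spec H$
by the spectral mapping theorem, and both conditions fail.

Let $m(x_0)\in\spec A$. By lemma~\ref{lem-m} we can choose $I$ so that $m$ is
a diffeomorphism of $I$ onto the open interval $m(I)$. The unitary map
$U:\ran P_I(H)\to\ran P_{m(I)}(A)$ of proposition~\ref{prop-local} then
satisfies
\[
UP_\Omega(H)f=P_{m(\Omega)}(A)Uf
\quad\text{for all $f\in\cH_I$ and all Borel sets $\Omega\subset I$.}
\]
Hence $P_\Omega(H)$ and $P_{m(\Omega)}(A)$ have the same rank, and the
spectral measure of $Uf$ is the image under $m$ of the spectral measure of
$f$. A diffeomorphism and its inverse preserve countable sets and Lebesgue
null sets, so these two measures are of the same type. Thus each condition in
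subsection~\ref{ss-types} holds for $H$ at $x_0$ iff it holds for $A$ at
$m(x_0)$.
\end{proof}

\begin{rem}
The individual devices used above are known. Eq.~\eqref{eq-g1} is the usual
first step towards the Krein formula \cite{DM,BGP}. The integration in
lemma~\ref{lem-T} substitutes an operator for the variable in an analytic
operator function, as in Rosenblum's treatment of the Sylvester equation
\cite{Ros} and in the theory of self-adjoint operator functions
\cite{VM,LMM}. Step (1) of proposition~\ref{prop-local} is the classical
argument which turns an intertwining of normal operators into a unitary
equivalence; see \cite{Dou}.

For the Laplacian on an equilateral graph, $m(z)=\cos\sqrt z$ and $T$
restricts a function to the vertices, so on eigenfunctions lemma~\ref{lem-T}
is the familiar relation of \cite{vB}. The closest earlier construction is the
unitary map of \cite{P2}, which goes in the opposite direction and is a
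weighted integral of $\gamma(x)$ against the spectral measure of $A$. As
$\Gamma_1\gamma(x)$ is the identity, $T$ is implicit there as the inverse of
that map, up to the weight. The simplification comes from starting with $T$,
which needs no construction.
\end{rem}

\section{Complements}\label{sec3}

\subsection{Unitary equivalence in a whole gap}

The local equivalences can be glued together. This gives the unitary
equivalence obtained in \cite{ABMN} for constant $n$ and in \cite{P1} for
general $n$ and bounded $A$.

\begin{corol}
Under the assumptions of subsection~\ref{ss-setting}, the function $m$ is
injective on $\Sigma:=J\cap\spec H$, and $m(H_J)$ is unitarily equivalent to
$A_{m(J)}$. Consequently, $H_J$ is unitarily equivalent to
$(m|_\Sigma)^{-1}(A_{m(J)})$.
\end{corol}

\begin{proof}
By theorem~\ref{thm-main}, $\Sigma=J\cap m^{-1}(\spec A)$. Suppose that
$m(x)=m(y)=\lambda$ for two points $x<y$ of $\Sigma$. On $\dom A$ we have
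\[
\int_x^yQ'(t)\,dt=Q(y)-Q(x)=\Big(\frac1{n(y)}-\frac1{n(x)}\Big)(A-\lambda).
\]
The left-hand side is bounded below by a positive constant
(lemma~\ref{lem-green}), whereas $(A-\lambda)\xi_k\to0$ for some unit vectors
$\xi_k$. This contradiction proves the injectivity.

Exhaust $J$ by bounded open intervals $I_1\subset I_2\subset\dots$ with
$\overline{I_k}\subset J$, and put $I_0:=\emptyset$. For $x\in\Sigma$ the
conditions $x\in I_k$ and $m(x)\in m(I_k)$ are equivalent. Hence the unitary
map of proposition~\ref{prop-local} for $I_k$ restricts to an equivalence
between $m(H_{I_k\setminus I_{k-1}})$ and $A_{m(I_k)\setminus m(I_{k-1})}$.
Take the orthogonal sum over $k$.
\end{proof}

\subsection{General $\cQ$-functions}

Without the assumption \eqref{eq-special}, the Green formula still gives
\cite[Theorem~3.3]{BGP}.

\begin{prop}
Let $\Lambda$ be a self-adjoint operator in $\cG$, $x\in\res H^0\cap\mR$, and
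$\bullet\in\{{\rm pp},{\rm dis},{\rm ess}\}$. Then
$x\in\spec_\bullet H_\Lambda$ iff $0\in\spec_\bullet\big(Q(x)-\Lambda\big)$.
\end{prop}

\begin{proof}
Put $M:=\Lambda-Q(x)$. By the definitions,
$\ker(H_\Lambda-x)=\gamma(x)\ker M$. We claim that
\[
\ran(H_\Lambda-x)=\{u\in\cH:\ \gamma^*(x)u\in\ran M\}.
\]
The inclusion $\subset$ follows from \eqref{eq-g1}. Conversely, let
$\gamma^*(x)u=M\xi$ and put $f:=(H^0-x)^{-1}u+\gamma(x)\xi$. Then
$\Gamma_1f=\xi$ and $(S^*-x)f=u$, and \eqref{eq-g1} gives
$\Gamma_2f=\Lambda\xi$, i.e. $f\in\dom H_\Lambda$.

As $\gamma^*(x)$ is a bounded surjection, one of the two ranges is closed iff
the other is. The kernels have the same dimension. Finally, $0$ lies outside
the essential spectrum of a self-adjoint operator iff its range is closed and
its kernel is finite-dimensional.
\end{proof}

\end{document}
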